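\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Gd}{\boldsymbol\Pi^0_2}
\newcommand{\ODR}{\mathrm{OD}\mathbb R}
\newcommand{\ODo}{\mathrm{OD}_\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\baire}{{}^\omega\omega}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{The Possible Spectra of Simple Cardinal Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming GCH, we determine which sets of cardinals can be made, by proper cardinal-preserving forcing, into both the set of $\Gd$-characteristics and the set of $\ODR$-characteristics in the sense of Blass. Such a set must contain $\aleph_1$, have a largest element, be closed under limits of cofinality $\omega$ and $\omega_1$, and contain the successors of its members of cofinality $\omega$. Nothing else is required; in particular, it need not be closed under singular limits. We also show, relative to large cardinals, that the condition on successors is not provable in ZFC: the reals may have a partition into $\aleph_\omega$ Borel sets but none into $\aleph_{\omega+1}$.
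\end{abstract}

\maketitle

\section{Introduction}

Many cardinal characteristics of the continuum are covering numbers. The dominating number, for example, is the least number of compact sets that cover $\baire$. Other familiar cardinals become covering numbers after a change of viewpoint. If $\mathcal A$ is a maximal almost disjoint family, then the $G_\delta$ sets $\{y\mid y\cap a\text{ is infinite}\}$, for $a\in\mathcal A$, cover $[\omega]^\omega$, and none of them can be left out. Blass \cite{Bl} calls an uncountable cardinal $\kappa$ a \emph{$\Gamma$-characteristic} if the reals have a cover by $\kappa$ sets from the pointclass $\Gamma$ with no subcover of size less than $\kappa$. The pointclasses of interest here range from $\Gd$ to $\ODR$, the class of sets ordinal-definable from reals.

Building on a forcing of Hechler \cite{He} and an argument of Miller \cite{Mi}, Blass proved that the set of characteristics is quite arbitrary \cite[Theorem 9]{Bl}. Assume GCH, and let $C$ be a set of uncountable cardinals that is closed and contains $\aleph_1$, all uncountable cardinals $\leq|C|$, and the successors of its members of cofinality $\omega$. Then in a ccc extension $C$ is both the set of $\Gd$-characteristics and the set of $\ODR$-characteristics. He asked how much of this hypothesis is needed \cite[Section 7, Question 4]{Bl}.

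Later work has dealt with particular sorts of covers. Shelah and Spinas \cite{SS} realized as the set of sizes of maximal almost disjoint families any $C$ that is closed under singular limits and has a suitable minimum and maximum. Brian \cite{Br1} treated partitions into Borel sets, for countable $C$. Fischer and Schembecker \cite{FS} treated partitions into closed sets, for $C$ of any size that is closed under singular limits and meets Blass's conditions on $\aleph_1$, the maximum, and successors. The arguments of \cite{SS,FS} compare countable subforcings. This suits absolute properties like almost disjointness, but it does not control sets defined by quantifying over the whole extension. All these theorems assume closure under singular limits, and for their spectra that assumption is necessary \cite{He,Br1}.

The purpose of this paper is to give the exact condition for Blass's conclusion. Call a set $C$ of uncountable cardinals \emph{admissible} if
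\begin{itemize}
\item[(A1)] $\aleph_1\in C$ and $C$ has a largest element,
\item[(A2)] $C$ contains the supremum of each nonempty subset of size $\leq\aleph_1$, and
\item[(A3)] $\mu^+\in C$ whenever $\mu\in C$ has cofinality $\omega$.
\end{itemize}
We show, under GCH, that the conclusion holds in some proper cardinal-preserving extension if and only if $C$ is admissible. So the hypothesis about $|C|$ can be dropped, and so can closure under all limits of cofinality $\geq\omega_2$, regular or singular. When $C$ is closed under singular limits, our forcing is ccc. In general it is a countably closed forcing followed by a ccc one, and we do not know whether a ccc forcing always suffices.

Section 2 contains the restrictions on the set of characteristics. In Section 3 we state the main theorem and reduce it to two results about graphs, which are proved in Sections 4 and 5. In Section 6 we show that (A3) can fail if the singular cardinals hypothesis does. This also answers a question of Brian \cite{Br2} about partitions. Section 7 lists some questions.

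\section{Definitions and Basic Restrictions}

We write $\ODo$ for the class of sets of reals definable from an $\omega$-sequence of ordinals. Thus $\Gd\subseteq\text{Borel}\subseteq\ODR\subseteq\ODo$, and each of these classes has at least the characteristics of the preceding ones. Both $\aleph_1$ and $\cc$ are $\Gd$-characteristics, and no characteristic exceeds $\cc$ \cite[Propositions 1 and 2]{Bl}. We freely replace $\baire$ with the homeomorphic spaces $[\omega]^\omega$, $\baire\times\baire$, and ${}^\omega(\baire)$.

Blass observed that the characteristics are closed under countable suprema. The argument that Hechler \cite{He} and Brian \cite{Br1} use at singular limits can be adapted to go one step further.

\begin{proposition}\label{sup}
Let $\Gamma$ be $\Gd$, Borel, or $\ODR$. The supremum of a nonempty set of at most $\aleph_1$ $\Gamma$-characteristics is a $\Gamma$-characteristic.
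\end{proposition}

\begin{proof}
List the given cardinals, possibly with repetitions, as $\kappa_i$ for $\omega\leq i<\omega_1$. Let $\kappa$ be their supremum, and let the cover $\mathcal U_i$ witness that $\kappa_i$ is a $\Gamma$-characteristic. Fix distinct reals $r_j$ for $j<\omega_1$. For $\omega\leq i<\omega_1$, let $x_i\in{}^\omega(\baire)$ enumerate $\{r_j\mid j<i\}$, and put
\[
N_i=\{x\in{}^\omega(\baire)\mid r_i\notin\ran x\}-\{x_j\mid\omega\leq j<i\}.
\]
These $G_\delta$ sets cover ${}^\omega(\baire)$, and $x_j\in N_i$ if and only if $j=i$. The sets $N_i\times U$ with $U\in\mathcal U_i$ are in $\Gamma$, there are at most $\kappa$ of them, and they cover ${}^\omega(\baire)\times\baire$. Fewer than $\kappa_i$ of them cannot cover $\{x_i\}\times\baire$. So fewer than $\kappa$ do not cover the space.
\end{proof}

The next proposition is the analog for covers of Brian's theorem on partitions \cite{Br2}, and it uses the same sets.

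\begin{proposition}\label{succ}
Let $\mu$ be a Borel-characteristic of cofinality $\omega$. If $([\mu]^\omega,\subseteq)$ has a cofinal subset of size $\mu^+$, then $\mu^+$ is a Borel-characteristic.
\end{proposition}

\begin{proof}
Let $\{X_\alpha\mid\alpha<\mu\}$ be a Borel cover with no smaller subcover, and let $\mathcal A$ be the cofinal family. The Borel sets $Y_A={}^\omega(\bigcup_{\alpha\in A}X_\alpha)$, for $A\in\mathcal A$, cover ${}^\omega(\baire)$. A subfamily of $\mathcal A$ of size $\leq\mu$ is a union $\bigcup_n\mathcal A_n$ with all $|\mathcal A_n|<\mu$. Choose $y(n)$ outside all the $X_\alpha$ with $\alpha\in\bigcup\mathcal A_n$. Then $y\notin Y_A$ for every $A$ in the subfamily.
\end{proof}

\section{Consistency Results}

We begin with a special case, which violates two of Blass's hypotheses at once.

\begin{theorem}\label{example}
Assume GCH. There is a cofinality-preserving extension in which $\cc=\aleph_{\omega_2+1}$, neither $\aleph_2$ nor $\aleph_{\omega_2}$ is an $\ODR$-characteristic, and every other uncountable cardinal $\leq\cc$ is a $\Gd$-characteristic.
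\end{theorem}

The set of characteristics described here is admissible, so this follows from our main result.

\begin{theorem}\label{main}
Assume GCH. For a set $C$ of uncountable cardinals, the following are equivalent.
\begin{itemize}
\item[(a)] $C$ is admissible.
\item[(b)] Some proper, cofinality-preserving notion of forcing forces that $\cc=\max(C)$ and that $C$ is the set of $\Gamma$-characteristics for each of $\Gamma=\Gd$, $\ODR$, and $\ODo$.
\item[(c)] In some proper, cardinal-preserving extension, $C$ is the set of Borel-characteristics.
\end{itemize}
If $C$ is admissible and closed under singular limits, then the forcing in \textup{(b)} can be taken to be ccc.
\end{theorem}

Clearly (b) implies (c). If (c) holds, then (A1) follows from the facts quoted in Section 2, and (A2) from Proposition \ref{sup}. If $\mu\in C$ has cofinality $\omega$, then by GCH and properness the ground model's $[\mu]^\omega$ is a cofinal family of size $\mu^+$ in the extension. So (A3) follows from Proposition \ref{succ}.

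\begin{remark}
If $0^\sharp$ does not exist, then Jensen's covering theorem supplies the cofinal family in every forcing extension. In that case ``proper'' can be deleted from (c).
\end{remark}

It remains to prove that (a) implies (b), along with the last assertion. We do this by way of graphs, which are undirected and have no loops. A \emph{partial isomorphism} of a graph $W$ is an isomorphism between two countable (possibly finite or empty) induced subgraphs. For $x\in{}^\omega W$ and countable $B\subseteq W$, the \emph{type of $x$ over $B$} is the list of the equalities and adjacencies that hold or fail among the terms $x(n)$, and between these terms and the members of $B$. We say that $x$ \emph{realizes} this type. Thus $x$ and $x'$ have the same type over $B$ just when the identity on $B$, together with $x(n)\mapsto x'(n)$, is a partial isomorphism. A set of types is \emph{exhaustive} if every $x\in{}^\omega W$ realizes one of its members.

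\begin{definition}
Let $\lambda$ and $\kappa$ be uncountable cardinals. A graph $W$ is \emph{$\lambda$-compact} if, whenever $D\subseteq W$ and $|D|\leq\lambda$, every exhaustive set of types over countable subsets of $D$ has an exhaustive subset of size $<\lambda$. A set $K\subseteq W$ of size $\kappa$ is a \emph{$\kappa$-witness} if
\begin{itemize}
\item[(W1)] every subset of $K$ of size $<\kappa$ has a common neighbor in $W$, and
\item[(W2)] the vertices with uncountably many neighbors in $K$ are pairwise adjacent, and each of them either belongs to $K$ or has uncountably many non-neighbors in $K$.
\end{itemize}
\end{definition}

For example, a connected component that is a clique of size $\kappa$ is a $\kappa$-witness.

\begin{theorem}\label{transfer}
Let $W$ be a graph of infinite size $\Lambda=\Lambda^{\aleph_0}$. There is a ccc notion of forcing which forces that $\cc=\Lambda$, that $\kappa$ is a $\Gd$-characteristic whenever $W$ has a $\kappa$-witness, and that $\lambda$ is not an $\ODo$-characteristic whenever $W$ is $\lambda$-compact. (The hypotheses on $W$ refer to the ground model.)
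\end{theorem}

\begin{theorem}\label{graphs}
Assume GCH, and let $C$ be admissible with maximum $\Lambda$. Some countably closed, $\aleph_2$-cc forcing adds a graph of size $\Lambda$ that has a $\kappa$-witness for every $\kappa\in C$ with $\aleph_1<\kappa<\Lambda$ and is $\lambda$-compact for every cardinal $\lambda\notin C$ with $\aleph_1<\lambda<\Lambda$. If $C$ is closed under singular limits, then such a graph exists in the ground model.
\end{theorem}

These two theorems complete the proof of Theorem \ref{main}. Indeed, $\Lambda^{\aleph_0}=\Lambda$ by GCH and (A3), and countably closed forcing preserves this equation. So we may follow the forcing of Theorem \ref{graphs}, when it is needed, with that of Theorem \ref{transfer}. The composition is proper and preserves cofinalities. The cardinals $\aleph_1$ and $\Lambda=\cc$ are $\Gd$-characteristics automatically.

\section{From Graphs to Characteristics}

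In this section we prove Theorem \ref{transfer}. The forcing is Hechler's, with a graph prescribing which pairs of generic sets are almost disjoint. As in \cite{Bl}, we control definable sets by means of automorphisms. The hypothesis on $|C|$ enters there because cliques of different sizes lie in different orbits. To avoid this, we first glue together many copies of $W$, so that a countable set of vertices no longer reveals where in $W$ it came from. Free gluing is a familiar way of extending partial isomorphisms; see \cite{Ot}. We need a version that also acts on the new vertices in a prescribed way.

A \emph{tree of copies} is a tree $T$, in the sense of graph theory, together with a partial isomorphism $f_{st}$ of $W$ for each ordered pair of adjacent nodes, such that $f_{ts}=f_{st}^{-1}$. Let $\sim$ be the equivalence relation on $T\times W$ generated by the gluings $(s,w)\sim(t,f_{st}(w))$, and write $[s,w]$ for the class of $(s,w)$. The graph $H(T)$ has these classes as vertices. Its edges are the pairs $\{[s,v],[s,w]\}$ with $v$ adjacent to $w$ in $W$.

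\begin{lemma}\label{copies}
For each node $s$, the map $w\mapsto[s,w]$ is an isomorphism from $W$ onto an induced subgraph $W_s$ of $H(T)$. A vertex outside $W_s$ has only countably many neighbors in $W_s$.
\end{lemma}

\begin{proof}
In a chain of gluings, backtracking steps cancel. So $(s,w)\sim(t,w')$ just when the composite of the maps along the path from $s$ to $t$ sends $w$ to $w'$. Since these composites are partial isomorphisms, the first assertion follows. If $z\notin W_s$, then the nodes $u$ with $z\in W_u$ form a subtree avoiding $s$, so they all lie beyond a single neighbor $s'$ of $s$. If $z$ is adjacent to $[s,w]$, then both lie in some $W_u$, and therefore $w$ is in the countable set $\dom f_{ss'}$.
\end{proof}

Call a tree of copies \emph{full} if, for each node $s$ and each partial isomorphism $f$, exactly $\Lambda$ neighbors $t$ of $s$ have $f_{st}=f$. An isomorphism between nonempty countable subtrees of two full trees, preserving the maps $f_{st}$, extends to such an isomorphism between the whole trees. One simply works outward, matching at each node the $\Lambda$ unused neighbors of each sort.

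From now on, $T$ is the tree of all finite sequences of pairs $(f,l)$, where $f$ is a partial isomorphism and $l\in W$, with $f_{st}=f$ when $t=s^\frown(f,l)$. It is full and has size $\Lambda$. Let $H=H(T)$, and identify $W$ with $W_\emptyset$.

A set $A\subseteq W$ \emph{supports} $(s,w)\in T\times W$ if $w\in A$ and every term $(f,l)$ of $s$ satisfies $\{l\}\cup\dom f\cup\ran f\subseteq A$. It supports a set of pairs if it supports each of them. If $h$ is a partial isomorphism whose domain supports $(s,w)$, let $hs$ be the result of replacing each term $(f,l)$ of $s$ with $(hfh^{-1},h(l))$.

\begin{lemma}\label{auto}
Let $h$ be a partial isomorphism of $W$, and let $Z\subseteq T\times W$ be countable and supported by $\dom h$. There is an automorphism $\sigma$ of $H$ such that $\sigma[s,w]=[hs,h(w)]$ for all $(s,w)\in Z$.
\end{lemma}

\begin{proof}
Let $T_0$ be the countable subtree consisting of $\emptyset$ and the initial segments of the nodes occurring in $Z$. For each $s\in T_0$, choose an immediate extension $s'\notin T_0$ with $f_{ss'}=h$. Form $T^*$ from $T$ by deleting each edge $st$ of $T_0$ and inserting instead an edge $s't'$ that carries $hf_{st}h^{-1}$.

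Contracting all the edges $ss'$ gives the same result in $T^*$ as in $T$, so $T^*$ is a tree. It is full, since only countably many edges were changed. The domain and range of each deleted $f_{st}$ lie in $\dom h$. Hence, in the presence of the gluings along $ss'$ and $tt'$, the old gluing along $st$ is equivalent to the new one along $s't'$. So $T^*$ and $T$ generate the same relation $\sim$, and $H(T^*)=H$.

The map $s'\mapsto hs$ is an isomorphism from a countable subtree of $T^*$ to a subtree of $T$, and it preserves the maps on the edges. Extend it to an isomorphism $\rho:T^*\to T$, and put $\sigma[s,w]=[\rho(s),w]$. This is an automorphism of $H$. For $(s,w)\in Z$ we have $\sigma[s,w]=\sigma[s',h(w)]=[hs,h(w)]$.
\end{proof}

We now define the forcing $P$. A condition $p$ consists of a finite set $F_p\subseteq H$, a number $n_p\in\omega$, and sets $p_v\subseteq n_p$ for $v\in F_p$. We put $q\leq p$ if $F_q\supseteq F_p$, $n_q\geq n_p$, $q_v\cap n_p=p_v$ for $v\in F_p$, and $q_v\cap q_w\subseteq n_p$ for adjacent $v,w\in F_p$. Two conditions with the same $n$ that agree on their common vertices are compatible, so $P$ is ccc by the $\Delta$-system lemma. A generic filter $G$ yields distinct infinite sets $a_v=\bigcup\{p_v\mid p\in G,\ v\in F_p\}$, which are almost disjoint for adjacent vertices. Since $|P|=\Lambda=\Lambda^{\aleph_0}$, we have $\cc=\Lambda$ in $V[G]$.

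For $J\subseteq H$, let $P_J$ consist of the conditions with $F_p\subseteq J$, and let $p|J$ be the evident restriction. If $r\leq p|J$ in $P_J$, then $r$, together with the sets $p_v$ for $v\in F_p-J$, is a common extension of $r$ and $p$. So $P_J$ is a complete subforcing of $P$. Every real of $V[G]$ lies in $V[G\cap P_J]$ for some countable $J\in V$. The next lemma is Hechler's maximality argument.

\begin{lemma}\label{hit}
Let $J\in V$ be a countable subset of $H$, and let $\alpha\in H-J$. Suppose $y\in[\omega]^\omega\cap V[G\cap P_J]$ is almost disjoint from $a_v$ for every neighbor $v\in J$ of $\alpha$. Then $y\cap a_\alpha$ is infinite.
\end{lemma}

\begin{proof}
Otherwise there are a $P_J$-name $\dot y$ and a condition $p$, with $\alpha\in F_p$, such that $p|J$ forces the hypotheses on $\dot y$ and $p$ forces $\dot y\cap\dot a_\alpha\subseteq n_p$. Find $r\leq p|J$ in $P_J$ and $k$ with $n_p\leq k<n_r$ such that $r$ forces $k\in\dot y$ and $k\notin r_v$ for each of the finitely many neighbors $v\in F_p\cap J$ of $\alpha$. Form the common extension of $r$ and $p$ described above, and add $k$ to its set at $\alpha$. The result still extends $r$ and $p$, and it forces $k\in\dot y\cap\dot a_\alpha$, a contradiction.
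\end{proof}

\begin{lemma}\label{witness}
If $W$ has a $\kappa$-witness $K$, then $\kappa$ is a $\Gd$-characteristic in $V[G]$.
\end{lemma}

\begin{proof}
For $\alpha\in K$, let $U_\alpha=\{y\in[\omega]^\omega\mid y\cap a_\alpha\text{ is infinite}\}$. A subset of $K$ of size $<\kappa$ is included in a ground model subset of size $<\kappa$, which has a common neighbor $v$ by (W1). Then $a_v$ is in none of the corresponding sets $U_\alpha$. So we need only show that the $U_\alpha$ cover $[\omega]^\omega$.

Let $L$ be the set of vertices of $H$ with uncountably many neighbors in $K$. By Lemma \ref{copies}, $L\subseteq W$, so (W2) applies to $L$. Let $y\in[\omega]^\omega\cap V[G\cap P_J]$ with $J$ countable. All but countably many $\alpha\in K$ are outside $J$ and have no neighbor in $J-L$. If $y$ is almost disjoint from $a_v$ for all $v\in J\cap L$, then $y\in U_\alpha$ for every such $\alpha$, by Lemma \ref{hit}.

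Otherwise $y'=y\cap a_v$ is infinite for some $v\in J\cap L$. If $v\in K$, then $y\in U_v$. If not, (W2) lets us choose such an $\alpha$ that is not adjacent to $v$. Since $L$ is a clique, $y'$ is almost disjoint from $a_w$ for all other $w\in J\cap L$. Applying Lemma \ref{hit} to $y'$, we get $y\in U_\alpha$.
\end{proof}

Automorphisms of $H$ act on $P$ and on names. By a \emph{nice name} for an $\omega$-sequence of ordinals we mean one given by deciding each term on a maximal antichain. Such a name mentions only countably many vertices.

\begin{lemma}\label{names}
The nice names for members of $\baire$ can be listed, with repetitions, as $\dot y_x$ for $x\in{}^\omega W$, so that the following holds. If $x$ and $x'$ have the same type over a countable set $B$, and $Z\subseteq T\times W$ is countable and supported by $B$, then some automorphism of $H$ sends $\dot y_x$ to $\dot y_{x'}$ and fixes $[s,w]$ for all $(s,w)\in Z$.
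\end{lemma}

\begin{proof}
A \emph{labelled name} is a pair $(Y,\dot y)$, where $Y\subseteq T\times W$ is countable and $\dot y$ is a nice name for a real that mentions only vertices $[s,w]$ with $(s,w)\in Y$. If $\dom h$ supports $Y$, define
\[
h(Y,\dot y)=\bigl(\{(hs,h(w))\mid(s,w)\in Y\},\ \sigma\dot y\bigr),
\]
with $\sigma$ given by Lemma \ref{auto}. This does not depend on the choice of $\sigma$, and it respects composition and inversion of the maps $h$.

A countable set supports at most $2^{\aleph_0}$ labelled names. For each type $\tau$ over $\emptyset$, fix a realization $z^\tau$, and list the labelled names supported by $\ran z^\tau$ as $N^\tau_r$ for $r\in{}^\omega2$. Given $x\in{}^\omega W$, put $z(n)=x(2n)$, and put $r(n)=0$ just when $x(4n+1)=x(4n+3)$. Let $\tau$ be the type of $z$ over $\emptyset$, let $h_z$ be the map $z^\tau(n)\mapsto z(n)$, and let $\dot y_x$ be the name in $h_zN^\tau_r$. Every pair $(z,r)$ arises from some $x$, and every labelled name supported by $\ran z$ is of the form $h_zN^\tau_r$. So all nice names are listed.

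If $x$ and $x'$ have the same type over $B$, then they give the same $\tau$ and $r$. Let $h$ be the identity on $B$ together with $x(n)\mapsto x'(n)$. Then $hh_z=h_{z'}$. Apply Lemma \ref{auto} to $h$ and the union of $Z$ with the first component of $h_zN^\tau_r$.
\end{proof}

We can now finish the proof of Theorem \ref{transfer}. Fix a formula $\Psi$ such that, provably, the $\ODo$ sets are just the sets $\{y\mid\Psi(y,u)\}$ with $u$ an $\omega$-sequence of ordinals. Suppose $p_0$ forces that the sets $\dot X_\alpha=\{y\mid\Psi(y,\dot u_\alpha)\}$, for $\alpha<\lambda$, cover $\baire$, where the $\dot u_\alpha$ are nice names. Represent the vertices mentioned in $\dot u_\alpha$ and $p_0$ by countably many pairs, and let $B_\alpha\subseteq W$ be a countable set supporting those pairs. Lemma \ref{names} gives the following.
\begin{itemize}
\item[$(*)$] If $A\subseteq\lambda$ is countable and nonempty, and $x$ and $x'$ have the same type over $\bigcup_{\alpha\in A}B_\alpha$, then some automorphism of $P$ fixes $p_0$ and all $\dot u_\alpha$ for $\alpha\in A$ and sends $\dot y_x$ to $\dot y_{x'}$.
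\end{itemize}

By the ccc, for each $x$ there is a countable $A_x\subseteq\lambda$ such that $p_0$ forces $\dot y_x\in\bigcup_{\alpha\in A_x}\dot X_\alpha$. Let $\tau_x$ be the type of $x$ over $\bigcup_{\alpha\in A_x}B_\alpha$. By $(*)$, $p_0$ forces $\dot y_{x'}\in\bigcup_{\alpha\in A_x}\dot X_\alpha$ for every $x'$ realizing $\tau_x$. The types $\tau_x$ form an exhaustive set, and all their parameters lie in $\bigcup_{\alpha<\lambda}B_\alpha$. If $W$ is $\lambda$-compact, there is therefore $E\subseteq{}^\omega W$ of size $<\lambda$ with $\{\tau_x\mid x\in E\}$ exhaustive. Then $\bigcup_{x\in E}A_x$ has size $<\lambda$, and $p_0$ forces that it indexes a subcover. This proves Theorem \ref{transfer}. \qed

\section{Construction of the Graphs}

In this section we prove Theorem \ref{graphs}. Let $C'=C-\{\aleph_1,\Lambda\}$. Fix disjoint sets $K_\kappa$ of size $\kappa$ for $\kappa\in C'$, and let $K$ be their union. By GCH and (A3),
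\begin{equation}\label{power}
\nu\in C\quad\text{implies}\quad\nu^{\aleph_0}\in C.
\end{equation}
Throughout, $\lambda$ is a cardinal outside $C$ with $\aleph_1<\lambda<\Lambda$. A \emph{model} is an elementary submodel of a sufficiently large $H(\chi)$ that is closed under $\omega$-sequences.

We first dispose of the case where $C$ is closed under singular limits. Let $W$ be the disjoint union of the $K_\kappa$, each made into a clique, and $\Lambda$ countably infinite cliques. (The use of many spare components comes from \cite{SS}.) Each $K_\kappa$ is a $\kappa$-witness.

\begin{lemma}\label{cliques}
If $C$ is closed under singular limits, then this $W$ is $\lambda$-compact.
\end{lemma}

\begin{proof}
Let $D$ and an exhaustive set $\Sigma$ be given. There is a model $M$ of size $<\lambda$, containing $W$, $D$, and $\Sigma$, such that every component in $M$ of size $<\lambda$ is a subset of $M$. Indeed, if $\nu=\sup(C\cap\lambda)$ is less than $\lambda$, then $\cf\nu>\omega$ by (A2) and (A3), and we take $M$ of size $\nu$ including all $K_\kappa$ with $\kappa<\lambda$. Otherwise $\lambda$ is a regular limit cardinal, hence inaccessible, and we take $M$ with $M\cap\lambda\in\lambda$.

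Let $x\in{}^\omega W$. If $x(n)\notin M$, then the component of $x(n)$ either belongs to $M$ and has size $>\lambda$, or is disjoint from $M$. So there is $x'$, with the same type as $x$ over $\emptyset$, such that
\begin{itemize}
\item $x'(n)=x(n)$ if $x(n)\in M$,
\item $x'(n)$ is in the same component as $x(n)$ but outside $D$ if that component is in $M$ and $x(n)$ is not, and
\item the component of $x'(n)$ is disjoint from $D$ in the remaining case.
\end{itemize}
These requirements can be expressed with parameters from $M$, so we may take $x'\in M$. Then $x'$ realizes some $\tau\in\Sigma\cap M$, which is a type over a subset of $D\cap M$. Over such a set $x$ and $x'$ have the same type. So $\Sigma\cap M$ is exhaustive.
\end{proof}

Cliques cannot work in general, for they produce Borel partitions (Lemma \ref{partition} below), and the sizes of those are closed under singular limits. We shall instead make $K$ an independent set and supply common neighbors for its small subsets. Using all subsets of $K_\kappa$ of size $<\kappa$ is suggested by the Buzyakova--Gryzlov example of a linearly Lindel\"of space that is not Lindel\"of. The remaining adjacencies will be generic.

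Call $t\subseteq K$ \emph{small} if it meets only countably many $K_\kappa$ and $|t\cap K_\kappa|<\kappa$ for all $\kappa\in C'$. Since $2^\kappa\leq\Lambda$ for $\kappa\in C'$, there are at most $\Lambda$ small sets. The vertex set $W$ is the disjoint union of $K$ and the blocks
\[
J_\xi=\{\ell_{\xi,n},\,m_{\xi,n}\mid n\in\omega\},\qquad\xi<\Lambda,
\]
all the displayed vertices being distinct. Let $L$ be the set of all the $\ell_{\xi,n}$. Assign to each $\xi$ a countable set $R_\xi\subseteq W$ and small sets $t(\ell_{\xi,n})$ for $n\in\omega$, in such a way that every possible combination is assigned to $\Lambda$ many $\xi$. This can be done because $\Lambda^{\aleph_0}=\Lambda$.

A pair $\{\ell,b\}$ with $\ell\in L$ and $b\in W-L$ is called \emph{mixed}. It is \emph{free} if either
\begin{itemize}
\item[(F1)] $b\in K-t(\ell)$, or
\item[(F2)] $b\notin K$ and, for some $\xi$, one of $\ell,b$ is in $J_\xi$ and the other is in $J_\xi\cup R_\xi$.
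\end{itemize}
Let $Q$ be the set of countable partial functions from the free pairs to $2$, ordered by extension. It is countably closed and, by CH, $\aleph_2$-cc. In the extension, we make $W$ a graph as follows. The set $L$ is a clique, and $W-L$ is independent. A mixed pair is adjacent unless it is free and the generic function gives it the value $0$.

A condition \emph{settles} a countable set $A\subseteq W$ if its domain is the set of free pairs included in $A$. It then determines the induced graph on $A$. Every condition has an extension that settles a superset of any prescribed countable set.

\begin{lemma}
In the extension, $K_\kappa$ is a $\kappa$-witness for each $\kappa\in C'$.
\end{lemma}

\begin{proof}
Since $\kappa\geq\aleph_2$ and $Q$ is $\aleph_2$-cc, a subset of $K_\kappa$ of size $<\kappa$ is included in a small set from the ground model. This set is $t(\ell)$ for some $\ell$, and $\ell$ is adjacent to all its members. So (W1) holds. Only members of the clique $L$ have neighbors in $K_\kappa$. By genericity, each $\ell\in L$ has uncountably many non-neighbors in $K_\kappa-t(\ell)$. So (W2) holds.
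\end{proof}

The idea of the next proof is that a condition can make a vertex adjacent to countably many vertices of the opposite kind at once. A sequence can therefore imitate, over a countable set, a sequence that has fewer free pairs.

\begin{lemma}\label{compact}
In the extension, $W$ is $\lambda$-compact.
\end{lemma}

\begin{proof}
Suppose $q^0$ forces that $\dot\Sigma$ is an exhaustive set of types over countable subsets of $D$, with no exhaustive subset of size $<\lambda$. By the chain condition we may assume that $D$ is in the ground model and has size $\leq\lambda$. We work in the ground model, which contains all the relevant sequences and types because $Q$ is countably closed.

\smallskip
\emph{Step 1. Choosing $\aleph_2$ counterexamples.} By recursion on $i<\omega_2$ we choose a model $M_i$, a countable set $A_i\subseteq W$, a condition $q_i$, and a sequence $x_i\in{}^\omega A_i$. Let $e_i$ be the countable set of those $\kappa$ for which $K_\kappa$ meets $t(\ell)$ for some $\ell\in A_i\cap L$.

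The model $M_i$ is to contain as elements all the data used to define $Q$, as well as the relation $\{(q,\tau)\mid q\Vdash\tau\in\dot\Sigma\}$. It is to include $A_j$ and $K_\kappa$ for all $j<i$ and all $\kappa\in e_j\cap\lambda$. There are at most $\aleph_1$ such cardinals $\kappa$. Let $\nu$ be the supremum of these and $\aleph_1$. By (A1), (A2), and \eqref{power}, both $\nu$ and $\nu^{\aleph_0}$ are in $C$. Since $\nu\leq\lambda\notin C$ and $\nu^{\aleph_0}\leq\nu^+$, we have $\nu^{\aleph_0}<\lambda$. So we can take $|M_i|<\lambda$. Then we can choose $q_i\leq q^0$, settling a countable set $A_i$, and $x_i\in{}^\omega A_i$ such that
\begin{equation}\label{bad}
q_i\Vdash\text{``$x_i$ realizes no member of $\dot\Sigma\cap M_i$.''}
\end{equation}
Let $z_i$ map $\omega$ onto $A_i$, with $z_i(2n)=x_i(n)$.

By CH, there is a set of $\aleph_2$ indices on which the following hold.
\begin{itemize}
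\item The $A_i$ form a $\Delta$-system with root $R$, and the $e_i$ form a $\Delta$-system with root $e$.
\item The map $z_i(n)\mapsto z_j(n)$ is an isomorphism between the graphs determined by $q_i$ and $q_j$. It fixes $R$ pointwise and preserves membership and non-membership in $L$.
\item If $z_i(n)\in L$, $\kappa\in e$, and $\cf\kappa\leq\omega_1$, then $|t(z_i(n))\cap K_\kappa|$ has a bound below $\kappa$ that does not depend on $i$.
\end{itemize}
For the last item, choose the bounds from a fixed cofinal set of at most $\aleph_1$ cardinals below $\kappa$. There are countably many pairs $(n,\kappa)$, and so only $\aleph_1$ patterns of bounds.

Let $I$ consist of $\aleph_1$ of these indices, not including the first. Then, for $i\in I$,
\begin{equation}\label{inside}
R\subseteq M_i\quad\text{and}\quad K_\kappa\subseteq M_i\text{ for all }\kappa\in e\cap\lambda.
\end{equation}
Notice also that all the pairs in the domain of $q^0$ are included in $R$.

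\smallskip
\emph{Step 2. A limit of the counterexamples.} For each $n$ with $z_i(n)\in L-R$ (a property independent of $i\in I$), let
\[
t_n=\bigcup_{\kappa\in e,\ \kappa<\lambda}\ \bigcup_{i\in I}\bigl(t(z_i(n))\cap K_\kappa\bigr)\ \cup\bigcup_{\kappa\in e,\ \kappa>\lambda}\bigl((D-R)\cap K_\kappa\bigr).
\]
For other $n$, let $t_n=\emptyset$. Each $t_n$ is small. For $\kappa>\lambda$ this is because $|D|\leq\lambda$. For $\kappa<\lambda$ it is because either $\cf\kappa>|I|$ or the uniform bound of Step 1 applies.

Choose $\xi$ with $R_\xi=R$ and $t(\ell_{\xi,n})=t_n$ for all $n$. Since $\Lambda$ choices are available, we can arrange that $J_\xi$ is disjoint from $D\cup R$ and from every $R_\eta$ for which $J_\eta$ meets $D$. Then (F2) applies to no pair with one member in $J_\xi$ and the other in $D-R$. Hence
\begin{equation}\label{free}
\text{every free pair between $J_\xi$ and $D-R$ is $\{\ell_{\xi,n},b\}$ for some $n$ and $b\in K-t_n$.}
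\end{equation}

Define $z\in{}^\omega W$ as follows, using any $i\in I$. If $z_i(n)\in R$, let $z(n)=z_i(n)$. Otherwise let $k$ be least with $z_i(k)=z_i(n)$, and let $z(n)$ be $\ell_{\xi,k}$ or $m_{\xi,k}$ according as $z_i(n)$ is in $L$ or not. In the former case $t(z(n))=t_n$. Let $x(n)=z(2n)$.

Suppose $z_i(n)\in L$ and $z_i(k)\notin L$ are non-adjacent according to the $q_i$. We check that $\{z(n),z(k)\}$ is free. This is clear if both vertices are in $R$. If not, and $z(k)\notin K$, then (F2) applies. In the remaining case, $z(k)=z_i(k)\in R\cap K$ and $z(n)\in J_\xi$. Non-adjacency gives $z(k)\notin t(z_i(n))$ for every $i\in I$. So $z(k)\notin t_n$, and (F1) applies.

It follows that there is a condition $q$, settling $\ran z$, that makes $z_i(n)\mapsto z(n)$ an isomorphism. It agrees with the $q_i$ on $R$, so $q\leq q^0$. Extend $q$ to a condition $q^*$ that forces, for a particular type $\tau$ over a countable $B\subseteq D$, that $\tau\in\dot\Sigma$ and $x$ realizes $\tau$. We may assume that $q^*$ settles a countably infinite set $A^*\supseteq B\cup\ran z$.

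\smallskip
\emph{Step 3. Reflection.} The sets $A_i-R$ are pairwise disjoint, and so are the sets $e_i-e$. We can therefore fix $i\in I$ such that $A_i\cap A^*=R$ and $A^*$ meets no $K_\kappa$ with $\kappa\in e_i-e$. For an injection $h$ defined on $A^*$, let $h(\tau)$ be the result of replacing each parameter $b$ of $\tau$ with $h(b)$.

\begin{claim}
There are an injection $h:A^*\to W\cap M_i$ and a condition $q'$ settling $\ran h$ such that:
\begin{itemize}
\item[(i)] $h$ fixes $A^*\cap M_i$ pointwise and preserves membership and non-membership in $L$ and in $K$;
\item[(ii)] $h$ is an isomorphism between the graphs determined by $q^*$ and $q'$, and $q'$ forces $h(\tau)\in\dot\Sigma$;
\item[(iii)] $A_i\cap\ran h=R$;
\item[(iv)] if $b\in A^*\cap K_\kappa$ with $\kappa\notin e$, then $h(b)$ lies in no $K_{\kappa'}$ with $\kappa'\in e_i$.
\end{itemize}
\end{claim}

To prove the claim, enumerate $A^*$ without repetition, and regard $h$ as an $\omega$-sequence of vertices. In (iii) and (iv), temporarily replace $A_i$ and $e_i$ with their intersections with $M_i$. By the choice of $i$, the identity map and $q^*$ satisfy (i)--(iv). Apart from the data placed in $M_i$ in Step 1, these four requirements refer only to reals and to countable sets and sequences of members of $M_i$. All their parameters are thus in $M_i$, and so some $h,q'\in M_i$ satisfy them. Now $M_i$ contains every member of $\ran h$, and every $\kappa'$ for which $K_{\kappa'}$ meets $\ran h$. So (iii) and (iv) hold as originally stated, and the claim is proved. Notice that $h(\tau)\in M_i$.

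By \eqref{inside} and (i), $h$ fixes $R$. So $q'$ and $q_i$ agree on the pairs in $R$, and by (iii) their union is a condition. It gives no value to any pair between $A_i-R$ and $\ran h-R$. We shall extend it so that, for $z_i(n)\notin R$ and $b\in B-R$,
\begin{equation}\label{copy}
z_i(n)\text{ is adjacent to }h(b)\iff q^*\text{ makes }z(n)\text{ adjacent to }b.
\end{equation}
For pairs that are not mixed, this is automatic. A mixed pair can always be made adjacent. So we need only check that $\{z_i(n),h(b)\}$ is free whenever $\{z(n),b\}$ is free.

In that case, \eqref{free} gives $z(n)\in L$ and $b\in K_\kappa-t_n$ for some $\kappa$. If $\kappa\notin e$, then $h(b)\in K-t(z_i(n))$ by (i), (iv), and the definition of $e_i$. If $\kappa\in e$, then $\kappa<\lambda$, since otherwise $b$ would be in $t_n$. Then $h(b)=b$ by \eqref{inside} and (i), and $b\notin t(z_i(n))$ because $b\notin t_n$. Either way (F1) applies, and the desired extension exists.

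This extension makes $z_i$ related to $h[B]$ exactly as $q^*$ makes $z$ related to $B$. For adjacency, this follows from (ii) when $z_i(n)\in R$, from the choice of $q$ when $b\in R$, and from \eqref{copy} otherwise. For equality, it follows because terms of $z$ outside $R$ are not in $B$, and terms of $z_i$ outside $R$ are not in $\ran h$. The terms of $z_i$ are also related to one another as those of $z$ are. So an extension of $q_i$ forces that $x_i$ realizes $h(\tau)\in\dot\Sigma\cap M_i$. This contradicts \eqref{bad}.
\end{proof}

This completes the proof of Theorem \ref{graphs}, and with it that of Theorem \ref{main}.

\section{Successors of Singular Cardinals}

Conditions (A1) and (A2) hold of the Borel-characteristics in every model of ZFC, but our proof of (A3) used a hypothesis on $[\mu]^\omega$. We show here that some such hypothesis is needed.

\begin{theorem}\label{sch}
Let $\mu$ be a strong limit cardinal of cofinality $\omega$ with $2^\mu>\mu^+$. There is a ccc extension in which $\mu$ is a $\Gd$-characteristic and the reals have a partition into $\mu$ Borel sets, but $\mu^+$ is not an $\ODo$-characteristic. In particular, the reals have no partition into $\mu^+$ nonempty Borel sets.
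\end{theorem}

By Magidor \cite{Ma}, the hypothesis is consistent for $\mu=\aleph_\omega$, relative to a supercompact cardinal. Brian \cite{Br2} showed that, unless $0^\dagger$ exists, a partition of the reals into $\aleph_\omega$ Borel sets yields one into $\aleph_{\omega+1}$. He asked whether this can fail, given large cardinals. By Theorem \ref{sch}, it can.

\begin{proof}
Let $W$ consist of a clique $K$ of size $\mu$ and $2^\mu$ isolated vertices, and use the forcing $P$ of Section 4. By Lemma \ref{witness}, $\mu$ becomes a $\Gd$-characteristic. The partition is provided by a general fact about $P$.

\begin{lemma}\label{partition}
If a component $K$ of $W$ is an uncountable clique, then in $V[G]$ the space $[\omega]^\omega$ has a partition into $|K|$ Borel sets.
\end{lemma}

\begin{proof}
For finite nonempty $F\subseteq K$, let $Y_F$ consist of those $y$ that are almost included in $\bigcup_{\alpha\in F}a_\alpha$ and have infinite intersection with each $a_\alpha$ for $\alpha\in F$. These are $|K|$ disjoint nonempty Borel sets.

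Suppose $y\in[\omega]^\omega\cap V[G\cap P_J]$ is in none of them, where $J$ is countable. By diagonalizing in $V[G\cap P_J]$, we find an infinite subset of $y$ almost disjoint from all $a_v$ with $v\in J\cap K$. By Lemmas \ref{copies} and \ref{hit}, $y\cap a_\alpha$ is infinite for all but countably many $\alpha\in K$.

Fix distinct $\alpha_j\in K$ for $j<\omega_1$. For $i<\omega_1$, let $Z_i$ be the Borel set of those $y$ for which $y\cap a_{\alpha_j}$ is infinite for infinitely many $j<i$. The union of the $Z_i$ is exactly the complement of $\bigcup_FY_F$. So the $Y_F$ and the nonempty sets $Z_i-\bigcup_{j<i}Z_j$ form the required partition.
\end{proof}

In place of $\mu^+$-compactness we use the following weaker property of the present $W$.

\begin{lemma}\label{accum}
Let $x_\xi\in{}^\omega W$ for $\xi<\mu^+$, and let $B_\alpha\subseteq W$ be countable for $\alpha<\mu^+$. There is $x\in{}^\omega W$ such that, for each $\alpha$, there are $\mu^+$ indices $\xi$ for which $x_\xi$ and $x$ have the same type over $B_\alpha$.
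\end{lemma}

\begin{proof}
We may assume that all the $x_\xi$ have the same pattern of equalities and the same set $N=\{n\mid x_\xi(n)\in K\}$. Fix infinite cardinals $\mu_k$ increasing to $\mu$. For a partial function $z$ from $\omega$ to $W$ and a set $E\subseteq W$, let
\[
S(z,E)=\{\xi\mid z\subseteq x_\xi\text{ and }x_\xi(n)\notin E\text{ for all }n\notin\dom z\}.
\]
Call $z$ \emph{$k$-good} if $|S(z,E)|=\mu^+$ whenever $|E|\leq\mu_k$.

Suppose $|S|=\mu^+$ and $z\subseteq x_\xi$ for all $\xi\in S$. We claim that there are $\xi\in S$ and a $k$-good $z'$ with $z\subseteq z'\subseteq x_\xi$. Take a model $M$ of size $2^{\mu_k}<\mu$ that includes $\mu_k+1$ and contains $W$, $z$, and the sequence of the $x_\xi$. For each $z'\in M$ that is not $k$-good, choose $E\in M$ witnessing this; then $E\subseteq M$. The corresponding sets $S(z',E)$ have a union of size $\leq\mu$, so some $\xi\in S$ is in none of them. The restriction $z'$ of $x_\xi$ to $\{n\mid x_\xi(n)\in M\}$ belongs to $M$, and $\xi\in S(z',E)$ for every $E\subseteq M$. So $z'$ is $k$-good, as claimed.

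Now choose a $k$-good $z_s$ for each $k$ and each $s\in\prod_{j<k}\mu_j$, such that $z_s\subseteq z_{s^\frown\beta}$, such that $k\in\dom z_{s^\frown\beta}$ if $k\in N$, and such that all the sets of new values
\[
O_{s^\frown\beta}=\{z_{s^\frown\beta}(n)\mid n\in\dom z_{s^\frown\beta}-\dom z_s\}
\]
are pairwise disjoint. This is done level by level, one node at a time, starting with any $0$-good $z_\emptyset$. When we reach $s^\frown\beta$, the set $E$ of values used so far has size $\leq\mu_k$, so $|S(z_s,E)|=\mu^+$. If $k\in N$, shrink this set to make $x_\xi(k)$ constant, which is possible as $|K|=\mu$. Then apply the claim for $k+1$.

The tree of indices $s$ has $\mu^{\aleph_0}=2^\mu>\mu^+$ branches. For each $\alpha$, only countably many $O_s$ meet $B_\alpha$, so at most $2^{\aleph_0}$ branches pass through infinitely many such $s$. Fix a branch that does this for no $\alpha$, and let $z$ be the union of the $z_s$ along it. Then $N\subseteq\dom z$. By goodness, the common pattern of equalities never identifies a place in $\dom z$ with one outside it. So we can extend $z$ to $x\in{}^\omega W$ with that pattern, using isolated vertices outside $\ran z\cup\bigcup_\alpha B_\alpha$.

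Given $\alpha$, take $s$ so far along the branch that $x(n)\notin B_\alpha$ for all $n\notin\dom z_s$. Adjacency in $W$ depends only on equality and membership in $K$. So $x_\xi$ has the same type as $x$ over $B_\alpha$ for every $\xi\in S(z_s,B_\alpha)$.
\end{proof}

Returning to the theorem, suppose $p_0$ forces that the $\ODo$ sets $\dot X_\alpha$, for $\alpha<\mu^+$, form a cover with no smaller subcover. Define $\dot u_\alpha$ and $B_\alpha$ as at the end of Section 4. For each $\xi<\mu^+$, choose $x_\xi$ so that $p_0$ forces $\dot y_{x_\xi}\notin\bigcup_{\alpha<\xi}\dot X_\alpha$, and let $x$ be given by Lemma \ref{accum}. Some $p\leq p_0$ forces $\dot y_x\in\dot X_\alpha$ for a particular $\alpha$. Choose $\xi>\alpha$ such that $x_\xi$ and $x$ have the same type over $B_\alpha$. The automorphism provided by $(*)$ sends $p$ to an extension of $p_0$ that forces $\dot y_{x_\xi}\in\dot X_\alpha$. This contradicts the choice of $x_\xi$.
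\end{proof}

\section{Questions}

1.\quad Can the forcing in Theorem \ref{main} always be ccc? By Theorem \ref{transfer}, it would suffice to construct the graphs of Theorem \ref{graphs} from GCH, without forcing. The set in Theorem \ref{example} is a natural test case.

2.\quad Propositions \ref{sup} and \ref{succ} differ in that the second leaves the class $\Gd$. If one prescribes only the $\Gd$-characteristics, is (A3) still necessary in proper extensions of models of GCH? More generally, can there be a Borel-characteristic that is not a $\Gd$-characteristic?

\end{document}
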